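\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amssymb,enumerate,tikz-cd}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ai}{\mathcal{A}_\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exmp}[Thm]{Example}
\numberwithin{equation}{section}

\title{The Goresky-Hingston Coproduct with DG Coefficients via Homotopy Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Clivio proved that, over the reals, the Goresky-Hingston coproduct of a closed oriented manifold $M$ is computed in Morse homology with DG coefficients by an $\Ai$-extension of the coproduct on the based loop space, followed by the diagonal of $M$. We give a short proof that works over every commutative ring. On a homotopy fibre, capping with an arbitrary Thom cocycle is strictly $C_*(\Omega M)$-linear. The coproduct thus becomes a fraction of two module maps, and a one-line recursion produces the $\Ai$-morphism.
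\end{abstract}

\maketitle

\section{Introduction}
This article gives a short proof of a theorem of Clivio \cite{Cli} about the Goresky-Hingston coproduct
\[
\nu_{GH}\colon H_*(\Lambda M,M)\to H_{1-n+*}((\Lambda M,M)^2)
\]
on the free loop space of a closed oriented $n$-manifold. This operation goes back to Sullivan \cite{Sul} and to Goresky and Hingston \cite{GH}. We use its description by Hingston and Wahl \cite{HW}.

Barraud, Damian, Humili\`ere and Oancea \cite{BDHO} attach a Morse complex $C_*(M,N)$ to each DG module $N$ over $C_*(\Omega M)$. When $N$ consists of the chains on the fibre of a fibration, this complex computes the homology of the total space. Riegel \cite{Rie} showed that a morphism $\boldsymbol{\eta}$ of $\Ai$-modules induces a chain map $\widetilde\eta$ between such complexes. For $R=\R$ and the lifting functions constructed there, the following is the main theorem of \cite{Cli}.

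\begin{IntroThm}[Theorem \ref{thm:main}]\label{thm:A}
Let $(M,x_0)$ be a closed, connected, oriented, pointed manifold of dimension $n$, and take coefficients in a commutative ring $R$. Let $\Omega M$ act on itself through any transitive lifting function of $\Lambda M\to M$ that preserves the constant loops. Then there is a morphism of $\Ai$-modules over $C_*(\Omega M)$
\[
\boldsymbol{\nu}=(\nu_k)_{k\geq1}\colon C_*(\Omega M,x_0)\to C_{1-n+*}((\Omega M,x_0)^2)
\]
such that $\nu_1$ induces the Goresky-Hingston coproduct of the based loop space, and the composite
\begin{align*}
C_*(\Lambda M,M)\simeq C_*(M,C_*(\Omega M,x_0))&\xrightarrow{\ \widetilde\nu\ }C_*(M,C_{1-n+*}((\Omega M,x_0)^2))\\
&\xrightarrow{\Delta_*}C_*(M\times M,C_{1-n+*}((\Omega M,x_0)^2))\simeq C_{1-n+*}((\Lambda M,M)^2)
\end{align*}
induces $\nu_{GH}$ on homology.
\end{IntroThm}

The description on the Leray-Serre spectral sequence in \cite[Theorem B]{Cli} therefore also holds over every ring.

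\begin{IntroThm}[Corollary \ref{cor:ss}]
On the second page of the Leray-Serre spectral sequence with coefficients in $R$, the coproduct is the based coproduct on the coefficients followed by the diagonal of $M$.
\end{IntroThm}

The proof in \cite{Cli} rests on an $\mathrm{SO}(n)$-invariant Thom cocycle. It is shown in \cite[Section 7]{Cli} that for $n>1$ such a cocycle can only exist if $R$ contains $\mathbb{Q}$. Our proof accepts any Thom cocycle.

Several ingredients are known. The homotopy fibre with its action by concatenation is classical \cite{Ser,DK}. String operations have been treated through $C_*(\Omega M)$-modules or local systems by Malm \cite{Mal} for the product, and by Naef and Safronov \cite{NS} for the coproduct. The recursion in Section \ref{sec:ainfty} is a case of the homotopy transfer formula, see \cite[Section 10.3]{LV} and \cite[Appendix A]{Cli}. The computation in Lemma \ref{lem:cap} also occurs in \cite[Section 4]{Cli}, and Example \ref{ex:lift} borrows from \cite[Section 3]{Cli} the idea of moving loops by flows. Our contribution is the strictly equivariant model of Section \ref{sec:tails}. No result of \cite{Cli} is used in the proof.

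\subsection{The Proof Strategy}
The coproduct multiplies a chain of loops by an interval, caps with a pulled back Thom cocycle, and cuts. The difficulty lies in the cap product: the action of $\Omega M$ moves the loop, and so changes the values of the cocycle. In \cite{Cli} this is handled with flows that respect tubular neighbourhoods, higher homotopies in spaces of embeddings, an equivariantly smoothed Mathai-Quillen form, and a theory of coherent chain homotopies.

We let $\Omega M$ act without moving the loop. Attach to a free loop $\gamma$ a \emph{tail}, that is, a path from $\gamma(0)$ to $x_0$, and let $\Omega M$ act by prolonging the tail. The Thom cocycle only sees $\gamma$, so capping with it commutes strictly with this action. The proof then has three steps.
\begin{enumerate}[1.]
\item Chains of loops with tails give strict module maps
\[
C_*(\Omega M,x_0)\xleftarrow{\ p\ }Z\xrightarrow{\ g\ }C_{1-n+*}((\Omega M,x_0)^2),
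\]
where $p$ is a surjective quasi-isomorphism and $gp^{-1}$ is the based coproduct.
\item The map $p$ has an $\Ai$-section $\boldsymbol{s}$. We put $\nu_k=gs_k$.
\item If the tail may end anywhere, the same formulas for $p$ and $g$ give the coproduct of the free loop space. Both maps commute strictly with the comparison map from the Morse complex, and this proves the theorem.
\end{enumerate}

\subsection*{Organisation of the Paper.}
Section \ref{sec:background} collects the definitions that enter Theorem \ref{thm:A}. Sections \ref{sec:tails}, \ref{sec:ainfty} and \ref{sec:main} carry out the three steps. The appendix supplies two routine complements to the framework of \cite{BDHO}.

\subsection*{Conventions.}
The manifold $M$ is as in Theorem \ref{thm:A} and carries a Riemannian metric with distance $d_M$. We write $I=[0,1]$. Chains are cubical, have coefficients in $R$, and are taken modulo cubes that are independent of some coordinate.

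As in \cite{Cli}, $\cP$ is the space of piecewise smooth Moore paths $\lambda\colon[0,a]\to M$, and we call $a\geq 0$ the duration. The concatenation $\lambda\delta$ runs through $\lambda$ first, and $\overline\lambda$ is the reversed path. We write $\cP_0$ for the paths starting at $x_0$, $\Lambda$ for the free loops, $\Omega$ for the loops at $x_0$, and $M\subseteq\Lambda$ for the loops of duration zero. We put $A=C_*(\Omega)$.

To fix a topology, embed $M$ in some $\R^L$ and use the metric
$|a-a'|+|\lambda(0)-\lambda'(0)|+\|\dot\lambda-\dot\lambda'\|_{L^1}$, with velocities extended by zero. The proof of Theorem \ref{thm:A} only needs that evaluation, restriction, concatenation and the formation of short geodesics are continuous.

\section{Background}\label{sec:background}
This section fixes notation for the Morse complex, the coproduct and the cap product.

\subsection{Morse Homology with DG Coefficients}\label{subsec:morse}
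Choose Morse data on $M$ with Morse function $f$, and let $|x|$ be the index of $x\in\Crit(f)$. From these data, \cite[Chapters 5 and 7]{BDHO} constructs chains $m_{x,y}\in C_{|x|-|y|-1}(\Omega)$ and $m_x\in C_{|x|}(\cP_0)$ with
\begin{equation}\label{eq:MC}
dm_{x,y}=\sum_z(-1)^{|x|-|z|}m_{x,z}m_{z,y},\qquad dm_x=\sum_y m_{x,y}m_y.
\end{equation}
We orient the minima positively, so that $m_x$ has augmentation $1$ if $|x|=0$. For a right DG module $N$ over $A$, the Morse complex is $C_*(M,N)=N\otimes\Z\Crit(f)$ with
\[
d(\alpha\otimes x)=d\alpha\otimes x+(-1)^{|\alpha|}\sum_y\alpha\cdot m_{x,y}\otimes y.
\]

\begin{Def}
A \emph{transitive lifting function} for a map $E\to M$ assigns continuously, to $\xi\in E$ and a path $\lambda$ starting at the image of $\xi$, a point $\xi\cdot\lambda\in E$ over the end point of $\lambda$. We require that $(\xi\cdot\lambda)\cdot\delta=\xi\cdot(\lambda\delta)$ and that paths of duration zero act trivially.
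\end{Def}

Suppose that the lifting function preserves $E'\subseteq E$, and let $(F,F')$ be the fibres over $x_0$. The cross product gives a pairing $C_*(F,F')\otimes C_*(\cP_0)\to C_*(E,E')$, which restricts to an $A$-module structure on $C_*(F,F')$. By \eqref{eq:MC}, we get a chain map
\begin{equation}\label{eq:Psi}
\Psi\colon C_*(M,C_*(F,F'))\to C_*(E,E'),\qquad \alpha\otimes x\mapsto\alpha\cdot m_x.
\end{equation}
The fibration theorem \cite[Theorem A]{BDHO} says that $\Psi$ is a quasi-isomorphism and identifies the spectral sequence of the index filtration with the Leray-Serre spectral sequence. It is stated there for $E'=\varnothing$ and $R=\Z$. The general case follows from the five lemma and universal coefficients; see also Appendix \ref{app:paths}. The maps $\Psi$ are the equivalences in Theorem \ref{thm:A}.

From now on we fix a transitive lifting function of $\Lambda\to M$, $\gamma\mapsto\gamma(0)$, that preserves $M\subseteq\Lambda$. Those of \cite{Cli} have this property, and so does the following one.

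\begin{Exmp}\label{ex:lift}
Let $\Pi_y\colon\R^L\to T_yM$ be the orthogonal projection. For $\lambda\colon[0,a]\to M$, let $\Theta(\lambda)$ be the flow from time $0$ to time $a$ of the time-dependent vector field $y\mapsto\Pi_y(\dot\lambda(t))$. As $\lambda$ is an integral curve, $\Theta(\lambda)$ sends $\lambda(0)$ to $\lambda(a)$. We have $\Theta(\lambda\delta)=\Theta(\delta)\circ\Theta(\lambda)$, and $\Theta$ is continuous for the $C^1$-topology by Gr\"onwall's inequality. So we may take $\gamma\cdot\lambda=\Theta(\lambda)\circ\gamma$.
\end{Exmp}

\subsubsection{Maps}
We write $\mu$ for the product of $A$ and for its actions. On $N\otimes A^{\otimes k}$ we put $\mu_r=\id^{\otimes r}\otimes\mu\otimes\id^{\otimes k-1-r}$. For a homogeneous map $\phi$ we put $[d,\phi]=d\phi-(-1)^{|\phi|}\phi d$.

\begin{Def}
A \emph{morphism of $\Ai$-modules} $\boldsymbol\eta\colon N\to N'$ between right DG modules consists of maps $\eta_{k+1}\colon N\otimes A^{\otimes k}\to N'$ of degree $k$, for $k\geq0$, such that $\eta_1$ is a chain map and
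\begin{equation}\label{eq:Ainfty}
[d,\eta_{k+1}]=\sum_{r=0}^{k-1}(-1)^r\eta_k\mu_r+(-1)^k\mu(\eta_k\otimes\id)\qquad(k\geq1).
\end{equation}
\end{Def}

This is the equation used in \cite{Cli}, multiplied by $(-1)^{k+1}$. Let $\boldsymbol m$ be the map of degree $-1$ on $\bigoplus_k N\otimes A^{\otimes k}\otimes\Z\Crit(f)$ that applies $x\mapsto\sum_y m_{x,y}\otimes y$ to the last factor. By \cite[Proposition 5.1]{Rie}, the finite sum
\[
\widetilde\eta=\sum_{k\geq0}(\eta_{k+1}\otimes\id)\boldsymbol m^k\colon C_*(M,N)\to C_*(M,N')
\]
is a chain map. If $g\colon N'\to N''$ is a strict map of DG modules, then $(g\eta_k)_{k\geq1}$ again satisfies \eqref{eq:Ainfty}, and it induces $(g\otimes\id)\widetilde\eta$.

Now choose Morse data on $M\times M$, based at $(x_0,x_0)$. A module $N$ over $C_*(\Omega(M\times M))$ is an $A$-module through the diagonal $\Delta$. The \emph{direct map} of \cite[Chapters 9 and 10]{BDHO} is a chain map
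\[
\Delta_*\colon C_*(M,N)\to C_*(M\times M,N),\qquad\alpha\otimes x\mapsto\sum_y\alpha\cdot v_{x,y}\otimes y.
\]
The chains $v_{x,y}\in C_{|x|-|y|}(\Omega(M\times M))$ do not depend on $N$, and $\sum_yv_{x,y}$ has augmentation $1$ if $|x|=0$.

\begin{Lem}\label{lem:direct}
Let $(E,E')$ be a pair over $M\times M$ with a transitive lifting function, and let $j$ be the inclusion of its restriction to the diagonal. Then $\Psi\Delta_*$ and $j_*\Psi$ are chain homotopic.
\end{Lem}

For $E'=\varnothing$, the resulting equality in homology is proved in \cite[Chapter 9]{BDHO}. We give an argument for pairs in Appendix \ref{app:direct}.

\subsection{The Goresky-Hingston Coproduct}
Choose $\varepsilon>0$ below half the injectivity radius, and put
\[
U=\{d_M<\varepsilon\},\qquad W=\{d_M\geq\varepsilon/2\}\qquad\text{in }M\times M.
\]
Let $\tau\in C^n(U,U\cap W)$ be any cocycle representing the Thom class of the diagonal. For a loop $\gamma$ of duration $a$ and $t\in I$, put $e(t,\gamma)=(\gamma(0),\gamma(ta))$. If this point lies in $U$, let $\ell$ be the minimal unit speed geodesic from $\gamma(0)$ to $\gamma(ta)$, and define
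\[
\mathrm c(t,\gamma)=\big(\gamma|_{[0,ta]}\,\overline\ell,\ \ell\,\gamma|_{[ta,a]}\big)\in\Lambda\times_M\Lambda.
\]
This combines the retraction and the cutting map of \cite{HW}. Let
\[
\cF=(\Lambda\times_M\Lambda,\ \Lambda\times_MM\cup M\times_M\Lambda)
\]
be the restriction of $(\Lambda,M)^2$ to the diagonal, with inclusion $j\colon\cF\to(\Lambda,M)^2$. Paths act on both loops at once, and the fibre of $\cF$ is $(\Omega,x_0)^2$. Put $\cH=\partial I\times\Lambda\cup I\times M$. Then $e$ maps $\cH$ into the diagonal, and $\mathrm c$ is a map of pairs $(e^{-1}U,\cH)\to\cF$.

\begin{Def}\label{def:GH}
The \emph{Goresky-Hingston coproduct} is $\nu_{GH}=j_*\nu_\cF$, where $\nu_\cF$ is the composite
\begin{align*}
H_*(\Lambda,M)\xrightarrow{I\times}H_{1+*}(I\times\Lambda,\cH\cup e^{-1}W)&\xleftarrow{\ \cong\ }H_{1+*}(e^{-1}U,\cH\cup e^{-1}(U\cap W))\\
&\xrightarrow{e^*\tau\cap}H_{1-n+*}(e^{-1}U,\cH)\xrightarrow{\ \mathrm c_*\ }H_{1-n+*}(\cF).
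\end{align*}
The backward arrow is excision. Restricting all spaces to the fibre over $x_0$ defines the \emph{based coproduct} $\nu_\Omega\colon H_*(\Omega,x_0)\to H_{1-n+*}((\Omega,x_0)^2)$.
\end{Def}

\subsection{Signs and Cap Products}
We use the Koszul rule. The shifted complex $N_{k+*}$ has differential $(-1)^kd$, and a right action on $N$ is carried over unchanged. Shifting then commutes with $C_*(M,-)$, $\Psi$ and $\Delta_*$.

The cap product is the one given by the Serre diagonal \cite{Ser}. For a cochain $u$ and a $k$-cube $\sigma$, it is
\[
u\cap\sigma=\sum_{J\sqcup K=\{1,\dots,k\}}\operatorname{sgn}(J,K)\,u(\sigma|_{I^J\times\{0\}^K})\,\sigma|_{\{1\}^J\times I^K},
\]
where $\operatorname{sgn}(J,K)$ is $-1$ to the number of pairs in $J\times K$ whose first entry is the larger. It is natural, and $d(u\cap z)=(-1)^{|u|}u\cap dz$ if $u$ is a cocycle.

\begin{Lem}\label{lem:cap}
If $u$ is a cochain and $z$ is a chain on one space, and $w$ is a chain on another, then
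$\pr_1^*u\cap(z\times w)=(u\cap z)\times w$.
\end{Lem}
\begin{proof}
Let $z$ and $w$ be cubes. If $J$ contains a coordinate of $w$, then $\pr_1$ makes the corresponding front face degenerate, so the term vanishes. In the other terms $K$ contains all coordinates of $w$. These come after all elements of $J$ and do not affect the sign.
\end{proof}

\section{Loops with Tails}\label{sec:tails}
In this section we write the coproduct as a fraction $gp^{-1}$ of two strictly equivariant chain maps.

\subsection{Construction}
Consider the spaces
\[
X=\{(t,\gamma,\lambda)\in I\times\Lambda\times\cP\mid\lambda(0)=\gamma(0)\},\qquad Y=\{(t,\gamma,\lambda)\in X\mid\lambda\text{ ends at }x_0\}.
\]
Tails $\lambda$ of duration zero give inclusions $I\times\Lambda\subseteq X$ and $I\times\Omega\subseteq Y$. Paths act on $X$ by
\[
(t,\gamma,\lambda)\cdot\delta=(t,\gamma,\lambda\delta).
\]
We regard $t$ and $e=e(t,\gamma)$ as functions on $X$. \emph{They are invariant under this action.} The two maps
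\begin{align*}
\pi\colon X&\to\Lambda,&\pi(t,\gamma,\lambda)&=\gamma\cdot\lambda,\\
\kappa\colon e^{-1}U&\to\Lambda\times_M\Lambda,&\kappa(t,\gamma,\lambda)&=\mathrm c(t,\gamma)\cdot\lambda
\end{align*}
are equivariant, because the lifting function is transitive.

Let $S$ be one of $X$, $Y$, $I\times\Lambda$ and $I\times\Omega$. Let $S'\subseteq S$ be defined by $t\in\partial I$, and $S''\subseteq S$ by $\gamma\in M$. Call a cube in $S$ \emph{small} if it lies in $e^{-1}U$ or in $e^{-1}W$. All cubes in $S'$ or $S''$ are small. We define
\[
\overline Z(S)=C_{1+*}(S)\big/\big(C_{1+*}(S')+C_{1+*}(S'')\big),
\]
and let $Z(S)\subseteq\overline Z(S)$ be the subcomplex spanned by the small cubes. It is bounded below and free over $R$. The interiors of $e^{-1}U$ and $e^{-1}W$ cover $S$, so the small chains include quasi-isomorphically into $C_*(S)$, by the small cubes theorem \cite[Chapter VII]{Mas}. Hence $Z(S)\to\overline Z(S)$ is a quasi-isomorphism.

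Let $\chi\colon I\to\{0,1\}$ be the indicator function of $(0,1]$. The formula $u(\sigma)=\chi(\sigma(1))-\chi(\sigma(0))$ defines a cocycle $u\in C^1(I,\partial I)$.

\begin{Def}
We define
\begin{align*}
p\colon\overline Z(X)&\to C_*(\Lambda,M),&p(z)&=\pi_*(t^*u\cap z),\\
g\colon Z(X)&\to C_{1-n+*}(\cF),&g(z)&=\begin{cases}\kappa_*(e^*\tau\cap z)&\text{for a cube $z$ in }e^{-1}U,\\0&\text{for a cube $z$ in }e^{-1}W.\end{cases}
\end{align*}
\end{Def}

The map $p$ is well defined because $t^*u$ vanishes on $X'$ and $\pi(X'')\subseteq M$. The two cases of $g$ agree because $\tau$ vanishes on $U\cap W$. Moreover $g$ descends to the quotient, because $\kappa$ sends $X'\cup X''$ to pairs in which one loop is constant. Since $u$ and $\tau$ are cocycles, $p$ and $g$ are chain maps of degree zero between the shifted complexes. They restrict to
\begin{equation}\label{eq:roof}
C_*(\Omega,x_0)\xleftarrow{\ p\ }Z(Y)\xrightarrow{\ g\ }C_{1-n+*}((\Omega,x_0)^2).
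\end{equation}

\subsection{Equivariance}
The action $\rho\colon Y\times\cP_0\to X$ does not change $(t,\gamma)$. It therefore preserves smallness and the conditions $t\in\partial I$ and $\gamma\in M$. So $z\cdot w=\rho_*(z\times w)$ is a pairing $Z(Y)\otimes C_*(\cP_0)\to Z(X)$, which restricts to a right $A$-module structure on $Z(Y)$.

\begin{Prop}\label{prop:strict}
For $z\in Z(Y)$ and $w\in C_*(\cP_0)$, we have
\[
p(z\cdot w)=p(z)\cdot w,\qquad g(z\cdot w)=g(z)\cdot w.
\]
In particular, \eqref{eq:roof} is a diagram of strict $A$-module maps.
\end{Prop}
\begin{proof}
Let $z$ be a cube in $e^{-1}U$. Since $e\rho=e\,\pr_1$, naturality and Lemma \ref{lem:cap} give
\[
e^*\tau\cap(z\cdot w)=\rho_*\big(\pr_1^*e^*\tau\cap(z\times w)\big)=(e^*\tau\cap z)\cdot w.
\]
Applying the equivariant map $\kappa$ yields $g(z\cdot w)=g(z)\cdot w$. If $z$ lies in $e^{-1}W$, both sides vanish. For $p$, make the same computation with $t^*u$ and $\pi$ in place of $e^*\tau$ and $\kappa$.
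\end{proof}

\subsection{Comparison with the Coproduct}
\begin{Lem}\label{lem:p}
For $S=X$ or $I\times\Lambda$, the map $p$ is a quasi-isomorphism from both $\overline Z(S)$ and $Z(S)$ to $C_*(\Lambda,M)$. For $S=Y$ or $I\times\Omega$, the same holds with target $C_*(\Omega,x_0)$. Moreover, $p\colon Z(Y)\to C_*(\Omega,x_0)$ is surjective.
\end{Lem}
\begin{proof}
Write $(S,S'')=I\times(S_0,S_0'')$, and view $\pi$ as a map on $S_0$. For $0<b\leq1$ and a cube $\sigma$ in $S_0$, Lemma \ref{lem:cap} gives
\begin{equation}\label{eq:pI}
p([0,b]\times\sigma)=\pi_*\sigma.
\end{equation}
The map $I\times\colon C_*(S_0,S_0'')\to\overline Z(S)$ is a quasi-isomorphism, by the suspension isomorphisms for $S_0$ and $S_0''$ and the five lemma. By \eqref{eq:pI} with $b=1$, it remains to see that $\pi$ is a homotopy equivalence from $(S_0,S_0'')$ to $(\Lambda,M)$ or $(\Omega,x_0)$, respectively. For $S=I\times\Lambda$ or $I\times\Omega$ it is the identity. For $S=X$ or $Y$, split the tail as $\lambda=\lambda_r'\lambda_r''$ at the fraction $r\in I$ of its duration. Then
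\begin{equation}\label{eq:slide}
(\gamma,\lambda)\mapsto(\gamma\cdot\lambda_r',\lambda_r'')
\end{equation}
is a deformation retraction of pairs that ends at $\pi$.

Finally, let $\sigma$ be a cube in $\Omega$. By compactness, $[0,b]\times\sigma$ lies in $e^{-1}U$ for some $b>0$. It thus defines an element of $Z(Y)$, which $p$ sends to $\sigma$ by \eqref{eq:pI}.
\end{proof}

\begin{Prop}\label{prop:fraction}
We have $g_*=\nu_\cF\,p_*$ on the homology of $Z(X)$, and $g_*=\nu_\Omega\,p_*$ on the homology of $Z(Y)$.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:p}, the inclusion $Z(I\times\Lambda)\subseteq Z(X)$ is a quasi-isomorphism. So it suffices to consider a cycle $z\in Z(I\times\Lambda)$, and there $\kappa=\mathrm c$. By \eqref{eq:pI}, the cycles $z$ and $I\times p(z)$ have the same image under $p$. By Lemma \ref{lem:p}, they are homologous in $\overline Z(I\times\Lambda)$, and hence in $C_{1+*}(I\times\Lambda,\cH\cup e^{-1}W)$.

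Write $z=z_U+z_W$ with $z_U$ in $e^{-1}U$ and $z_W$ in $e^{-1}W$. Then $z_U$ represents the image of $[I\times p(z)]$ under the inverse of excision in Definition \ref{def:GH}. Therefore
\[
\nu_\cF[p(z)]=[\mathrm c_*(e^*\tau\cap z_U)]=[g(z)].
\]
The same argument applies to $Z(I\times\Omega)\subseteq Z(Y)$.
\end{proof}

\section{The Coproduct as an $\Ai$-Morphism}\label{sec:ainfty}
We now turn the diagram \eqref{eq:roof} into a morphism of $\Ai$-modules by constructing a section of $p$.

\begin{Lem}\label{lem:section}
Let $p\colon Z\to N$ be a surjective quasi-isomorphism of right DG modules over $A$ that are bounded below and free over $R$. Then there is a morphism of $\Ai$-modules $\boldsymbol s\colon N\to Z$ with $ps_1=\id$ and $ps_k=0$ for $k\geq2$.
\end{Lem}
\begin{proof}
Choose an $R$-linear section $s'$ of $p$ of degree zero. The kernel of $p$ is an acyclic, bounded below complex of projective $R$-modules, so it has a contraction $h'$. Then $s_1=s'-h'[d,s']$ is a chain map with $ps_1=\id$, and $h=h'(\id-s_1p)$ satisfies
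\[
[d,h]=\id-s_1p,\qquad ph=0.
\]
For $k\geq1$, define recursively
\[
s_{k+1}=(-1)^kh\phi_k,\qquad\text{where }\phi_k=\mu(s_k\otimes\id).
\]
Then $ps_{k+1}=0$. We prove \eqref{eq:Ainfty} by induction on $k$, starting from the Leibniz rule
\begin{equation}\label{eq:leibniz}
[d,s_{k+1}]=(-1)^k(\id-s_1p)\phi_k+(-1)^{k-1}h\mu([d,s_k]\otimes\id).
\end{equation}
Since $p$ is $A$-linear, $p\phi_k=\mu(ps_k\otimes\id)$. For $k=1$ this equals $\mu$, and \eqref{eq:leibniz} becomes $[d,s_2]=s_1\mu-\phi_1$, as required. For $k\geq2$ we have $p\phi_k=0$. The induction hypothesis and the associativity of the action give
\[
\mu([d,s_k]\otimes\id)=\sum_{r=0}^{k-2}(-1)^r\phi_{k-1}\mu_r+(-1)^{k-1}\phi_{k-1}\mu_{k-1}.
\]
As $(-1)^{k-1}h\phi_{k-1}=s_k$, equation \eqref{eq:leibniz} becomes
$[d,s_{k+1}]=(-1)^k\phi_k+\sum_{r=0}^{k-1}(-1)^rs_k\mu_r$. This is \eqref{eq:Ainfty}.
\end{proof}

By Proposition \ref{prop:strict} and Lemma \ref{lem:p}, the lemma applies to $p\colon Z(Y)\to C_*(\Omega,x_0)$. Since $g$ is strict, the maps
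\begin{equation}\label{eq:nu}
\nu_k=g\,s_k\qquad(k\geq1)
\end{equation}
form a morphism of $\Ai$-modules $\boldsymbol\nu\colon C_*(\Omega,x_0)\to C_{1-n+*}((\Omega,x_0)^2)$. The induced maps of Morse complexes satisfy
\begin{equation}\label{eq:tilde}
(p\otimes\id)\widetilde s=\id,\qquad(g\otimes\id)\widetilde s=\widetilde\nu.
\end{equation}

\section{Main Theorem}\label{sec:main}
It remains to compare $\widetilde\nu$ with the coproduct of the free loop space. Recall that $\nu_{GH}=j_*\nu_\cF$.

\begin{Thm}\label{thm:main}
For the morphism $\boldsymbol\nu$ of \eqref{eq:nu}, the map $\nu_1$ induces $\nu_\Omega$ on homology, and the following diagram commutes:
\[
\begin{tikzcd}
H_*(M,C_*(\Omega,x_0))\ar[r,"\Psi","\cong"']\ar[d,"\widetilde\nu"']&H_*(\Lambda,M)\ar[d,"\nu_\cF"]\\
H_*(M,C_{1-n+*}((\Omega,x_0)^2))\ar[r,"\Psi","\cong"']\ar[d,"\Delta_*"']&H_{1-n+*}(\cF)\ar[d,"j_*"]\\
H_*(M\times M,C_{1-n+*}((\Omega,x_0)^2))\ar[r,"\Psi","\cong"']&H_{1-n+*}((\Lambda,M)^2).
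\end{tikzcd}
\]
\end{Thm}
\begin{proof}
By Proposition \ref{prop:fraction}, $\nu_1=gs_1$ induces $\nu_\Omega\,(ps_1)_*=\nu_\Omega$.

As in \eqref{eq:Psi}, the formula $z\otimes x\mapsto z\cdot m_x$ defines a chain map $\Psi\colon C_*(M,Z(Y))\to Z(X)$. Proposition \ref{prop:strict} with $w=m_x$ gives $p\Psi=\Psi(p\otimes\id)$ and $g\Psi=\Psi(g\otimes\id)$. Together with \eqref{eq:tilde}, this shows that
\[
p\,\Psi\widetilde s=\Psi,\qquad g\,\Psi\widetilde s=\Psi\widetilde\nu.
\]
By Proposition \ref{prop:fraction}, we therefore have in homology
\[
\Psi\widetilde\nu=g\,\Psi\widetilde s=\nu_\cF\,p\,\Psi\widetilde s=\nu_\cF\Psi.
\]
This is the upper square. The lower square is Lemma \ref{lem:direct} for the pair $(\Lambda,M)^2$.
\end{proof}

\begin{Cor}\label{cor:ss}
The chain model $\Delta_*\widetilde\nu$ of the coproduct induces a map of Leray-Serre spectral sequences. On the second page it is
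\[
H_i(M,H_q(\Omega,x_0))\xrightarrow{\nu_\Omega}H_i(M,H_{q+1-n}((\Omega,x_0)^2))\xrightarrow{\Delta_*}H_i(M\times M,H_{q+1-n}((\Omega,x_0)^2)).
\]
\end{Cor}
\begin{proof}
The map $\boldsymbol m$ strictly lowers the Morse index. So $\widetilde\nu$ preserves the index filtration and equals $\nu_1\otimes\id$ on the associated graded complex. The map $\Delta_*$ also preserves the filtration. On the second page it induces the usual direct map with local coefficients \cite[Theorem D]{BDHO}.
\end{proof}

\appendix
\section{Complements on the Morse Complex}
We prove Lemma \ref{lem:direct} and explain why Subsection \ref{subsec:morse} applies to piecewise smooth paths.

\subsection{The Direct Map for Pairs}\label{app:direct}
\begin{proof}[Proof of Lemma \ref{lem:direct}]
Let $Q$ be the contractible space of paths in $M\times M$ starting at $(x_0,x_0)$, and let $m'_y\in C_{|y|}(Q)$ be the chains of the Morse data on $M\times M$. Then
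\[
(\Psi\Delta_*-j_*\Psi)(\alpha\otimes x)=\alpha\cdot w_x,\qquad\text{where }w_x=\sum_yv_{x,y}m'_y-\Delta(m_x)\in C_{|x|}(Q).
\]
Taking $E=Q$ and $\alpha=1$ shows that $dw_x=\sum_y\Delta(m_{x,y})w_y$. By induction on $|x|$, choose $k_x\in C_{|x|+1}(Q)$ with
\[
dk_x=w_x+\sum_y(-1)^{|x|-|y|}\Delta(m_{x,y})k_y.
\]
This is possible because the right side is a cycle by \eqref{eq:MC}, and has augmentation zero if $|x|=0$. For any pair $(E,E')$, the map $K(\alpha\otimes x)=(-1)^{|\alpha|}\alpha\cdot k_x$ then satisfies $(dK+Kd)(\alpha\otimes x)=\alpha\cdot w_x$.
\end{proof}

\subsection{Piecewise Smooth Paths}\label{app:paths}
The paths in \cite{BDHO} are only continuous. There, $m_{x,y}$ and $m_x$ arise from broken flow lines, parametrised by the values of $f$, by applying a map $M\to M$ that is homotopic to the identity and sends a tree through the critical points to $x_0$. Choose this map smooth and constant near the tree. The resulting paths are then smooth, and their velocity is a continuous function of the position on the flow line. So $m_{x,y}$ and $m_x$ are chains in our path spaces.

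Let $E\to M$ have a transitive lifting function. Lifting short geodesics shows that it is a fibration. If $\cP^{\mathrm c}$ denotes the continuous Moore paths, the maps
\[
E\longleftarrow E\times_M\cP\longrightarrow E\times_M\cP^{\mathrm c}
\]
commute with the action of $\cP$, and hence with $\Psi$. Both are homotopy equivalences on total spaces and on fibres. For the first map this follows as in \eqref{eq:slide}. For the second it holds because $E$ includes into both sides by such equivalences. The functor $C_*(M,-)$ preserves quasi-isomorphisms, since the index filtration is finite. So the fibration theorem for the right-hand space implies it for $E$.

In particular, the Morse complex of $Q\to M\times M$ has the homology of a point. Piecewise smooth chains $v_{x,y}$ with the properties in Subsection \ref{subsec:morse} can therefore be chosen by induction on $|x|$. By Lemma \ref{lem:direct}, every choice gives the same map $\Delta_*$ in Theorem \ref{thm:main}.

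\end{document}
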